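\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath,bbm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\epsilon}{\varepsilon}

\title{Branching Brownian motion with selection\\ conditioned on small maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $N$-BBM is a branching Brownian motion in which only the $N$ rightmost particles are kept. Derrida and Shi asked for the lower large deviations of its maximum $M^N_t$. We prove that $\P(M^N_t\le vt)=e^{-(\theta(v)+o(1))Nt}$ for all $v\in[0,\sqrt2)$, and for all negative $v$ outside a bounded interval. The rate $\theta(v)$ is the size of the cut-off that slows an F-KPP front down to speed $v$; for instance $\theta(0)=1/3$. The estimate remains sharp when $v$ approaches the Brunet--Derrida speed. We identify the shape and the branching rate of the conditioned population, and we show that the rate function has a phase transition. For binary branching random walks with selection and log-concave steps, we obtain the rate at every velocity, with a logarithmic error.
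\end{abstract}

\section{Introduction}

The $N$-particle branching Brownian motion, or $N$-BBM, is a system of $N$ particles on the real line. They move as independent standard Brownian motions, and each of them splits in two at rate $1$. Whenever a particle splits, the leftmost particle of the system is removed. We start the $N$ particles from the origin, write $X(t)=(X_1(t),\dots,X_N(t))$ for their positions at time $t$, and set $M^N_t:=\max_iX_i(t)$.

This process is a standard model of an F-KPP front perturbed by a weak noise. It travels at a deterministic speed $v^{(N)}$, and
\begin{equation}\label{eq:BD}
  v^{(N)}=\sqrt2-\frac{\pi^2+o(1)}{\sqrt2(\log N)^2}\quad\text{as }N\to\infty .
\end{equation}
Brunet and Derrida \cite{BD97} predicted this correction by switching off the growth term of the F-KPP equation below the level $1/N$. It was proved by B\'erard and Gou\'er\'e \cite{BG10} for branching random walks; see \cite{Mer24} for the $N$-BBM. The typical fluctuations, predicted in \cite{BDMM06}, were obtained by Maillard \cite{Mai16}. The hydrodynamic limit is a free boundary problem \cite{DFPS19,BBP19}, whose slowest travelling wave is the typical shape of the population \cite{BT24}.

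Without selection, the lower deviations of the maximum $M_t$ are well understood. For the process started from one particle, and with $\gamma=\sqrt2-1$, Derrida and Shi \cite{DS17a} proved that
\begin{equation}\label{eq:free}
  \lim_{t\to\infty}-\frac1t\log\P(M_t\le vt)=
  \begin{cases}
    \sqrt2\gamma(\sqrt2-v),&\text{if }-\sqrt2\gamma\le v<\sqrt2,\\
    1+v^2/2,&\text{if }v\le-\sqrt2\gamma .
  \end{cases}
\end{equation}
They predicted the prefactors in \cite{DS17b}. Chen, He and Mallein \cite{CHM} proved these predictions and described the conditioned process: the initial particle postpones its first branching while it drifts to the left.

In the conclusion of \cite{DS17b}, Derrida and Shi ask what becomes of these results in the presence of selection, and in particular for the $N$-BBM. This is the question studied here. We set
\[
  I_N(v):=\lim_{t\to\infty}-\frac1t\log\P(M^N_t\le vt),\qquad I(v):=\lim_{N\to\infty}\frac{I_N(v)}N .
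\]
Both limits exist, by Lemma~\ref{lem:exist}. Bounds on the \emph{upper} deviations of the $N$-BBM, which are caused by a few particles, were given in \cite{DS16}. A lower deviation involves the whole population. The closest earlier work that we know is due to Meerson and Sasorov \cite{MS11}. For the reaction $A\rightleftarrows2A$, they predicted by a WKB computation a rate proportional to $N$, under the assumption that the optimal way to slow down the front is a travelling wave. We are not aware of a proof of such a formula in the literature.

\subsection{Heuristics behind the rate function}

Suppose that, conditioned on $\{M^N_t\le vt\}$, the leftmost particle follows the line $s\mapsto vs$. The process is then a branching Brownian motion absorbed on this line and forced to have $N$ particles at all times. Replace this constraint by a weight $e^{\theta L}$, where $L$ is the sum of the lifetimes of the particles. The weight $U(x)$ carried by the descendants of a particle at distance $x$ from the line solves an F-KPP equation, with $U(0)=1$. The largest admissible $\theta$ is singled out by a smooth fit at the origin. This leads to the initial value problem
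\begin{equation}\label{eq:ode}
  \tfrac12U''-vU'+U^2-U+\theta U=0,\qquad U(0)=1,\quad U'(0)=0 .
\end{equation}
(A similar critical condition appears in \cite{BBHM17}, for the number of absorbed particles.) The function $w=1-U$ solves $\frac12w''-vw'+(1-w)(w-\theta)=0$, so $\theta$ acts as a cut-off. Under the weighted law, a particle at distance $x$ from the line has drift $U'(x)/U(x)$ and branches at rate $U(x)$. The stationary density of this dynamics is proportional to $e^{-2vx}U(x)|U'(x)|$.

The weak point of this argument is its first sentence. The population could also alternate between slow and fast phases, or between compact and stretched shapes. That such strategies bring no gain is an instance of the additivity principle of Bodineau and Derrida \cite{BoD04}, which fails for some particle systems \cite{BDGJL05,BoD05}. Here the process is not reversible and the cost of a strategy has no apparent convexity. Excluding time-dependent strategies is the main task of this article.

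\subsection{Main results}

Let $\cA$ be the set of $(v,\theta)\in\R\times(0,\infty)$ for which the solution of \eqref{eq:ode} vanishes at some point $\ell<\infty$ and satisfies $U'<0$ on $(0,\ell]$. We define
\[
  \theta(v):=\inf\{\theta>0:(v,\theta)\in\cA\},\qquad v_1:=\inf\{v:\theta(v)<1\}.
\]
By Lemma~\ref{lem:ode}, the function $\theta$ is non-increasing and positive on $(-\infty,\sqrt2)$, and $-\sqrt2\le v_1<0$. A series expansion, which we do not use, indicates that $v_1\approx-0.76$. We begin with the velocities larger than $v_1$.

\begin{theorem}\label{thm:rate}
There exists $C>0$ such that for all $N\ge1$ and $v\in(v_1,\sqrt2)$,
\begin{equation}\label{eq:rate}
  N\theta(v)-C\sqrt{N\theta(v)}\,\Big(\log\frac2{\theta(v)}\Big)^2\le I_N(v)\le N\theta(v).
\end{equation}
Moreover, for fixed $v\in(v_1,\sqrt2)$, we have $\P(M^N_t\le vt)=e^{-(\theta(v)+o(1))Nt}$ as $N$ and $t$ go to infinity, at any relative speed.
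\end{theorem}

We next describe the conditioned process. For $v\in(v_1,\sqrt2)$, let $U_v$ be the solution of \eqref{eq:ode} with $\theta=\theta(v)$, which decreases from $1$ to $0$ on $[0,\infty)$. Let $\rho_v$ be the probability density on $(0,\infty)$ proportional to $e^{-2vx}U_v(x)|U_v'(x)|$. For $x\in\R^N$, we denote by $\hat x$ the translate of $x$ whose $\lceil N/2\rceil$-th smallest coordinate is the median of $\rho_v$. We set
\[
  \mu_s:=\frac1N\sum_{i=1}^N\delta_{\hat X_i(s)},\qquad
  \mathcal B_t:=\frac1{Nt}\sum_{(s,i):\,s\le t}\delta_{\hat X_i(s-)},
\]
where the second sum runs over the pairs $(s,i)$ such that particle $i$ branches at time $s$. We write $d$ for the L\'evy--Prokhorov distance.

\begin{theorem}\label{thm:cond}
Let $v\in(v_1,\sqrt2)$, $\delta>0$, and let $\psi$ be bounded and continuous. There exists $c>0$ such that, for all $N$ and $t$ large enough,
\[
  \P\left(\frac1t\int_0^td(\mu_s,\rho_v)\,\dd s+\Big|\int\psi\,\dd\mathcal B_t-\int_0^\infty\psi\,U_v\rho_v\Big|>\delta\ \middle|\ M^N_t\le vt\right)\le e^{-cNt}.
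\]
\end{theorem}

In words, the conditioned population has the shape $\rho_v$ at most times, and a particle at position $x$ in this profile branches at rate $U_v(x)$.

\begin{remark}
For $v=0$ everything is explicit:
\[
  \P(M^N_t\le0)=e^{-(\frac13+o(1))Nt},\qquad U_0(x)=\frac1{\cosh^2(x/\sqrt3)},\qquad\int_x^\infty\rho_0=\frac1{\cosh^4(x/\sqrt3)} .
\]
Since $\int U_0\rho_0=2/3$, an $N$-BBM conditioned not to advance suppresses one third of its branching events.
\end{remark}

For very negative velocities the rate is that of a different strategy, in which no particle branches, as in the second line of \eqref{eq:free}.

\begin{theorem}\label{thm:far}
There exist $v_2<v_1$ and $C>0$ such that for all $N\ge1$ and $v\le v_2$,
\[
  N\big(1+\tfrac{v^2}2\big)-C\sqrt N\le I_N(v)\le N\theta(v)=N\big(1+\tfrac{v^2}2\big).
\]
In particular, as $I(0)=1/3$, the function $I$ is not analytic on $(-\infty,\sqrt2)$.
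\end{theorem}

\begin{remark}
On the bounded interval $(v_2,v_1]$ of negative velocities, we only prove that $I$ exists and that $I\le\theta$. We expect equality there too, but we do not prove it, and we do not locate the phase transition. Our proof gives $v_2=-150$, with no attempt at optimization.
\end{remark}

As \eqref{eq:rate} is uniform in $v$, it also covers moderate deviations.

\begin{theorem}\label{thm:mod}
There exist $c,C>0$ such that for all $v\in[1,\sqrt2)$, writing $\omega=\sqrt{2-v^2}$,
\begin{equation}\label{eq:small}
  c\,\omega^4e^{-\sqrt2\pi/\omega}\le\theta(v)\le Ce^{-\sqrt2\pi/\omega}.
\end{equation}
Moreover, $I_N(v)\sim N\theta(v)$ as $N\to\infty$, uniformly in
\[
  v_1<v\le\sqrt2-\frac{\pi^2}{\sqrt2(\log N-9\log\log N)^2}.
\]
\end{theorem}

By \eqref{eq:BD}, this range stops at distance $o((\log N)^{-2})$ from the typical speed. The essential singularity in \eqref{eq:small} is of the type predicted in \cite{MS11}.

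Finally, we turn to the discrete-time model of \cite{BG10}, for which we can treat all velocities. At each generation, each of the $N$ particles is replaced by two children, displaced by independent steps of density $\varphi$, and the $N$ rightmost children are kept. The particles start from the origin, and $M^N_n$ is the maximum at generation $n$. For $s>0$ and $w:\R\to[0,1]$ non-decreasing, we set
\[
  T_sw:=\min\big(1,e^s(\varphi*w)^2\big).
\]
This is the F-KPP recursion of the branching random walk, with a cut-off of size $s$. For $s\in(0,\infty)^n$, let
\[
  b_n(s):=\min\big\{y:T_{s_n}\cdots T_{s_1}\mathbbm 1_{[0,\infty)}(y)=1\big\}.
\]
The speed $V(\theta):=\lim_nb_n(\theta,\dots,\theta)/n$ of the front with cut-off $\theta$ exists by subadditivity, and we set $\vartheta(v):=\inf\{\theta>0:V(\theta)<v\}$.

\begin{theorem}\label{thm:brw}
Assume that $\varphi$ is log-concave, and let $v>\inf\operatorname{supp}\varphi$. Then $\vartheta(v)<\infty$, and for all $N\ge1$,
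\[
  \liminf_{n\to\infty}\frac1n\log\P(M^N_n\le vn)\ge-N\vartheta(v).
\]
If $N\vartheta(v)\ge1$, then for all $n\ge1$,
\[
  \frac1n\log\P(M^N_n\le vn)\le-N\vartheta(v)+1+\log(N\vartheta(v)).
\]
\end{theorem}

In both models the equation with a cut-off, introduced in \cite{BD97} as an approximation, thus has an exact meaning: if a cut-off $\theta$ produces the speed $v$, then moving at speed $v$ costs $\theta$ per particle and per unit of time.

\medskip

The lower bounds on the probabilities come from products $\prod_iU(X_i(t)-vt)$, as in the multiplicative martingales of McKean and Neveu \cite{McK75,Nev88}. Selection turns these into submartingales, so they give no upper bound. For the upper bound in Theorem~\ref{thm:rate}, we attach the optimal drift $U'/U$ to the \emph{rank} of a particle instead of its position. The growth rate of the resulting exponential functional is bounded by a one-dimensional variational problem. This problem is concave after a change of variables, and $\rho_v$ is its only maximizer. Theorem~\ref{thm:far} uses an entropy functional instead, and Theorem~\ref{thm:brw} rests on a comparison with a front with random cut-off and on Pr\'ekopa's theorem.

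Section~\ref{sec:prelim} contains the lower bound on the probability and the properties of \eqref{eq:ode} that we need. Theorems~\ref{thm:rate}, \ref{thm:cond} and~\ref{thm:mod} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:far} in Section~\ref{sec:far} and Theorem~\ref{thm:brw} in Section~\ref{sec:brw}. Two lemmas on the differential equation are proved in Appendix~\ref{app}.

In the proofs, $c$ and $C$ are positive constants which may change from one occurrence to the next, and which depend neither on $N$ nor on $v$. We write $f\asymp g$ if $cg\le f\le Cg$.

\section{Preliminary results}\label{sec:prelim}

For $x\in\R^N$, let $x^{(i)}$ be the configuration obtained by moving the leftmost particle to $x_i$. The $N$-BBM jumps from $x$ to $x^{(i)}$ when particle $i$ branches. For a symmetric function $W\in\mathcal C^2(\R^N)$, we set
\begin{equation}\label{eq:H}
  \begin{gathered}
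  J_i(x):=N\big(W(x^{(i)})-W(x)\big),\\
  \cH W:=\frac12\sum_{i=1}^N\big((N\partial_iW)^2-N\partial_i^2W\big)+\sum_{i=1}^N\big(e^{-J_i}-1\big).
  \end{gathered}
\end{equation}
If $\psi_1,\dots,\psi_N$ are bounded measurable functions on $\R^N$, It\^o's formula shows that
\begin{equation}\label{eq:mart}
  \exp\bigg(-NW(X(t))+\sum_{(s,i):\,s\le t}\psi_i(X(s-))-\int_0^t\Big[\cH W+\sum_ie^{-J_i}(e^{\psi_i}-1)\Big](X(s))\,\dd s\bigg)
\end{equation}
is a positive local martingale, hence a supermartingale.

\begin{lemma}\label{lem:exist}
For all $v\in\R$, the limits $I_N(v)$ and $I(v)$ exist, and $I(v)=\sup_NI_N(v)/N$.
\end{lemma}

\begin{proof}
We use the classical monotone coupling \cite{BG10,Mai16}. Say that $x$ dominates $y$ if, for each $k$, the $k$-th largest point of $x$ is at least that of $y$. Pair the points by rank, and give the two members of a pair the same Brownian increments and the same branching clock. Domination holds up to the next branching, and between the two families of $N+1$ points that it creates. It still holds after removing the leftmost point of $x$ and \emph{any} point of $y$, and we then pair the points again.

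The $N$-BBM is therefore monotone in its initial condition, so $t\mapsto\P(M^N_t\le vt)$ is supermultiplicative. Also, the $(N+N')$-BBM dominates the union of an $N$-BBM and an independent $N'$-BBM, so $I_{N+N'}\ge I_N+I_{N'}$. We conclude by Fekete's lemma.
\end{proof}

The next lemma gives the upper bound on $I_N$, for all velocities.

\begin{lemma}\label{lem:lower}
If $(v,\theta)\in\cA$, there exists $K=K(v,\theta)$ such that $\P(M^N_t\le vt)\ge e^{-N(\theta t+K)}$ for all $N\ge1$ and $t\ge1$. In particular, $I_N(v)\le N\theta(v)$ for all $N$ and $v$.
\end{lemma}

\begin{proof}
Let $U$ solve \eqref{eq:ode} on $[0,\ell]$, with $U(\ell)=0$, and set $U=1$ on $(-\infty,0)$. This function is $\mathcal C^1$ with a bounded, piecewise continuous second derivative, and $\frac12U''-vU'+U^2-U\ge-\theta U$. Let
\[
  \Pi_t:=\prod_{i=1}^NU(X_i(t)-vt),\qquad\tau:=\inf\{t\ge0:M^N_t-vt=\ell\}.
\]
When particle $i$ branches before time $\tau$, the product gains a factor $U(X_i(t)-vt)$ and loses a factor which is at most $1$. By It\^o's formula, the drift of $\Pi_t$ is thus at least
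\[
  \Pi_t\sum_{i=1}^N\Big(\frac{\frac12U''-vU'}U+U-1\Big)(X_i(t)-vt)\ge-N\theta\,\Pi_t .
\]
Hence $e^{N\theta(t\wedge\tau)}\Pi_{t\wedge\tau}$ is a submartingale. It starts from $1$ and vanishes at $\tau$, so $\P(\tau>t)\ge e^{-N\theta t}$. We apply this at time $t-1$, and then ask that, during one unit of time, no particle branches and each of them moves by less than $v-\ell$.
\end{proof}

We now collect the properties of \eqref{eq:ode}. As long as $U>0$, the function $q=-U'/U$ solves
\begin{equation}\label{eq:ricc}
  q'=q^2+2vq+2(U+\theta-1),\qquad q(0)=0 .
\end{equation}

\begin{lemma}\label{lem:ode}
The function $\theta$ is non-increasing, positive on $(-\infty,\sqrt2)$, and satisfies $\theta(v)\le1+v^2/2$ and $\theta(0)=1/3$. We have $-\sqrt2\le v_1<0$. For $v\in(v_1,\sqrt2)$, we have $U_v>0>U_v'$ on $(0,\infty)$, and
\[
  \lim_{x\to\infty}-\frac{U_v'(x)}{U_v(x)}=q_\infty:=-v+\sqrt{v^2+2-2\theta(v)}\in(0,4).
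\]
\end{lemma}

This is a shooting argument, given in Appendix~\ref{app:ode}. Until the end of Section~\ref{sec:main} we take $v\in(v_1,\sqrt2)$ and write $\theta,U,\rho$ for $\theta(v),U_v,\rho_v$. Note that $0<\theta<1$. We set
\[
  E(x):=e^{-2vx}U(x)^2,\qquad Z:=\int_0^\infty qE,\qquad\text{so that}\quad\rho=\frac{qE}Z .
\]
The function $E$ decays exponentially, because $q_\infty+v>0$. Differentiating \eqref{eq:ricc} gives $(Eq')'=-2qUE$. As $q'$ is bounded, it follows that
\begin{equation}\label{eq:Eq}
  E(x)q'(x)=2\int_x^\infty qUE .
\end{equation}
In particular $q$ increases from $0$ to $q_\infty$. We often use $p=-\log U(x)$ as a variable, and denote derivatives with respect to $p$ by a dot. Thus $\dd p=q\,\dd x$ and
\begin{equation}\label{eq:Edot}
  \dot E/E=-2-2v/q .
\end{equation}

\begin{lemma}\label{lem:a}
Let $a:=2U/q'$. If $v\ge0$, then $a\le3+2v/q$. If $v<0$, then $\kappa:=-2v/q_\infty$ belongs to $(0,1)$, and
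\[
  a\le3-\kappa,\qquad q\ge q_\infty\sqrt{1-U}.
\]
\end{lemma}

\begin{proof}
Consider $k=3+2v/q$ as a function of $p$. By \eqref{eq:Eq} and \eqref{eq:Edot},
\[
  \frac1{a(p)}=\int_0^\infty\exp\Big(-\int_0^sk(p+s')\,\dd s'\Big)\dd s .
\]
If $v\ge0$, then $k$ is non-increasing, so $a\le k$. Let $v<0$. As $\theta<1$, we have $q_\infty>2|v|$, that is $\kappa<1$. The function $k$ increases to $3-\kappa$, so $a$ increases with $p$ and is at most $3-\kappa$. Since $\dd(q^2)/\dd U=-4/a$, we see that $q^2$ is a concave function of $U$. It equals $q_\infty^2$ at $U=0$ and vanishes at $U=1$, which gives the last bound.
\end{proof}

Let $H(x):=\int_0^x\rho$. We express $q$ and $p$ as functions of the rank $r\in[0,1)$ by setting
\[
  Q:=q\circ H^{-1},\qquad P_*:=-\log U\circ H^{-1},\qquad\lambda:=\int_0^1Q(r)\,\dd r .
\]
Both $Q$ and $P_*$ are increasing and smooth on $(0,1)$, and at $r=H(x)$ we have
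\begin{equation}\label{eq:QP}
  Q'=\frac{q'}\rho,\qquad P_*'=\frac q\rho,\qquad\frac{QQ'}{P_*'}=q' .
\end{equation}
The following bounds, which are uniform in $v$, are proved in Appendix~\ref{app:unif}.

\begin{lemma}\label{lem:unif}
There exists $r_0>0$ such that for all $v\in(v_1,\sqrt2)$:
\begin{enumerate}
\item[(i)] $r(1-r)Q'(r)\le CQ(r)$ for all $r\in(0,1)$;
\item[(ii)] $P_*(r)+\int_0^rQQ'/P_*'\le C\theta r$ for all $r\le r_0$;
\item[(iii)] $\theta+\int_0^1r^{-1}Q(r)\,\dd r\le C\lambda$ and $\lambda\le C\theta\log^4(2/\theta)$.
\end{enumerate}
Moreover, \eqref{eq:small} holds.
\end{lemma}

\section{The case \texorpdfstring{$v_1<v<\sqrt2$}{v larger than v1}: proof of Theorems~\ref{thm:rate}, \ref{thm:cond} and~\ref{thm:mod}}\label{sec:main}

We first solve a deterministic variational problem, and then build a function $W$ for which this problem controls $\cH W$.

Let $\mathcal P$ be the set of increasing bijections $P:[0,1)\to[0,\infty)$ which are piecewise $\mathcal C^1$ with $P'>0$ on $(0,1)$, and which agree with $P_*$ near $0$. For $P\in\mathcal P$, we set
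\[
  \cJ(P):=\int_0^1\Big(e^{-P(r)}-\frac{Q(r)Q'(r)}{2P'(r)}\Big)\dd r .
\]
By \eqref{eq:QP} and \eqref{eq:ricc},
\begin{equation}\label{eq:value}
  \frac12\int_0^1Q^2-1+\cJ(P_*)=\int_0^\infty\Big(\frac{q^2}2-1+U-\frac{q'}2\Big)\rho=-\theta-\lambda v .
\end{equation}
We want to show that $P_*$ maximizes $\cJ$, although the first term of $\cJ$ is convex. Set $\zeta(r):=\int_0^r\sqrt{QQ'}$, which is increasing, and bounded by the Cauchy--Schwarz inequality. Define $\Psi$ on $[0,\zeta(1)^2]$ by $\Psi(\zeta(r)^2)=r$. Let $r_*:=P_*^{-1}$ and $z_*:=\zeta\circ r_*$, which are functions of $p$.

\begin{lemma}\label{lem:concave}
The function $\Psi$ is strictly concave, and $e^{-p}\Psi'(z_*^2)=-\ddot z_*/(2z_*)$ for all $p>0$.
\end{lemma}

\begin{proof}
We have $\dot r_*=\rho/q=E/Z$ and $\dot z_*^2=q\,\dot q\,\dot r_*=Eq'/Z$. By \eqref{eq:Eq}, it follows that
\[
  \dot z_*\ddot z_*=-e^{-p}\dot r_*,\qquad\ddot z_*/\dot z_*=-a/2 .
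\]
Since $\Psi'(z_*^2)=\dot r_*/(2z_*\dot z_*)$, the stated identity holds, and by \eqref{eq:Edot},
\begin{equation}\label{eq:logPsi}
  \frac{\dd}{\dd p}\log\Psi'(z_*^2)=-2-\frac{2v}q+\frac a2-\frac{\dot z_*}{z_*}.
\end{equation}
We show with Lemma~\ref{lem:a} that this is negative. If $v\ge0$, it is at most $-\frac12-\frac vq$. If $v<0$, let $b:=(3-\kappa)/2>1$. As $\ddot z_*/\dot z_*\ge-b$, we have $\dot z_*(p')\le\dot z_*(p)e^{b(p-p')}$ for $p'\le p$. Integrating, and using $1-U^b\le b(1-U)$, we obtain
\[
  \frac{\dot z_*}{z_*}\ge\frac b{e^{bp}-1}=\frac b{1-U^b}-b\ge\frac1{1-U}-b .
\]
We also have $-2v/q\le\kappa/(1-U)$ and $a/2\le b$. So \eqref{eq:logPsi} is at most
\[
  -2+2b-\frac{1-\kappa}{1-U}=-(1-\kappa)\frac U{1-U}<0 .\qedhere
\]
\end{proof}

The next proof uses Picone's identity, in the manner of the uniqueness theorem of Brezis and Oswald \cite{BO86} for sublinear elliptic equations.

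\begin{lemma}\label{lem:var}
We have $\cJ(P)\le\cJ(P_*)$ for all $P\in\mathcal P$. If $P_n\in\mathcal P$ and $\cJ(P_n)\to\cJ(P_*)$, then $P_n\to P_*$ locally uniformly on $[0,1)$.
\end{lemma}

\begin{proof}
Let $r:=P^{-1}$ and $z:=\zeta\circ r$. By Fubini's theorem and a change of variables,
\[
  \cJ(P)=\int_0^\infty\Big(e^{-p}r(p)-\frac12\dot z(p)^2\Big)\dd p .
\]
For $p>0$ and $s\in[0,1]$, set $\Gamma(p,s):=\Psi'(z_*(p)^2)\big(\zeta(s)^2-z_*(p)^2\big)-(s-r_*(p))$. By Lemma~\ref{lem:concave}, this continuous function of $s$ is non-negative and vanishes only at $s=r_*(p)$, and
\[
  e^{-p}(r-r_*)=-e^{-p}\Gamma(p,r)-\frac{\ddot z_*}2\,\frac{z^2-z_*^2}{z_*}.
\]
On the other hand, expanding the square shows that
\[
  \dot z^2-\dot z_*^2=\Big(\dot z-\frac{z\dot z_*}{z_*}\Big)^2+\dot z_*\frac{\dd}{\dd p}\frac{z^2-z_*^2}{z_*}.
\]
Consequently,
\[
  e^{-p}(r-r_*)-\frac12(\dot z^2-\dot z_*^2)\le-e^{-p}\Gamma(p,r)-\frac12\frac{\dd}{\dd p}\Big(\dot z_*\frac{z^2-z_*^2}{z_*}\Big).
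\]
The last bracket vanishes near $0$. It tends to $0$ at infinity, because $z$ is bounded and $\dot z_*^2=Eq'/Z\to0$. Hence
\[
  \cJ(P_*)-\cJ(P)\ge\int_0^\infty e^{-p}\,\Gamma(p,r(p))\,\dd p\ge0 .
\]
If $\cJ(P_n)\to\cJ(P_*)$, every subsequence of $(P_n^{-1})$ has a further subsequence which converges to $r_*$ almost everywhere. All these functions are increasing bijections, so the second claim follows.
\end{proof}

We now construct $W$. Assume that $N\lambda\ge C_0$ and set $\epsilon:=(N\lambda)^{-1/2}$. Since $\lambda\le4$, the constant $C_0$ can be chosen so that $2/N\le\epsilon\le\min(r_0,1/4)$. We smooth the configurations with the logistic kernel
\begin{equation}\label{eq:kernel}
  \Xi(y):=\frac1{1+e^{-y/\epsilon}},\qquad\eta:=\Xi'=\frac{\Xi(1-\Xi)}\epsilon .
\end{equation}
For $x\in\R^N$, we write $\Xi_i=\Xi(\cdot-x_i)$ and $\eta_i=\eta(\cdot-x_i)$, and we set
\[
  G:=\frac1N\sum_{i=1}^N\Xi_i,\qquad f:=G',\qquad W(x):=\int_0^1Q(r)\,G^{-1}(r)\,\dd r .
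\]
Thus $W$ is a sum of positions, weighted according to their ranks. By Fubini's theorem,
\begin{equation}\label{eq:W}
  W(x)=\int_\R\Big(\int_{G(y)}^1Q(r)\,\dd r-\lambda\mathbbm 1_{\{y<0\}}\Big)\dd y .
\end{equation}
The function $W$ is non-decreasing in each coordinate, and increases by $\lambda h$ when all the particles are shifted by $h$. Therefore
\begin{equation}\label{eq:WM}
  W(X(t))-W(X(0))\le\lambda M^N_t .
\end{equation}

\begin{lemma}\label{lem:gen}
If $N\lambda\ge C_0$, there exists a measurable function $D:\R^N\to[0,\infty)$ such that
\begin{equation}\label{eq:gen}
  \cH W\le-N(\theta+\lambda v+D)+C\sqrt{N\lambda}.
\end{equation}
Moreover, fix $v$, and consider a sequence of configurations $x\in\R^N$ along which $N\to\infty$ and $D(x)\to0$. Then, for the weak convergence of finite measures,
\begin{equation}\label{eq:stab}
  \frac1N\sum_{i=1}^N\delta_{\hat x_i}\to\rho(y)\,\dd y,\qquad\frac1N\sum_{i=1}^Ne^{-J_i(x)}\delta_{\hat x_i}\to U(y)\rho(y)\,\dd y .
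\end{equation}
\end{lemma}

\begin{proof}
Fix $x$, and assume by symmetry that $x_1$ is its smallest coordinate. We set $y_0:=G^{-1}(\epsilon)$ and
\[
  R(y):=\int_{y_0}^{y\vee y_0}Q(G(y'))\,\dd y',\qquad
  P(r):=P_*(r\wedge\epsilon)+R(G^{-1}(r)).
\]
Then $P\in\mathcal P$, and $P'=Q/(f\circ G^{-1})$ on $(\epsilon,1)$.

\emph{The diffusion term.} By Jensen's inequality $f\le G(1-G)/\epsilon$, so $Q'(G)f\le C/\epsilon$ by Lemma~\ref{lem:unif}(i). We can thus differentiate \eqref{eq:W} twice under the integral sign. This shows that $W$ is $\mathcal C^2$, with
\[
  N\partial_iW=\int Q(G)\eta_i,\qquad N\partial_i^2W=\int Q'(G)f\eta_i-\frac1N\int Q'(G)\eta_i^2 .
\]
By Jensen's inequality, $\sum_i(N\partial_iW)^2\le N\int Q(G)^2f=N\int_0^1Q^2$. Using $\eta\le1/\epsilon$ and $\int Q'(G)f=q_\infty$, we also get
\[
  \sum_iN\partial_i^2W\ge N\int_{y_0}^\infty Q'(G)f^2-\frac4\epsilon=N\int_\epsilon^1\frac{QQ'}{P'}-\frac4\epsilon .
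\]
With Lemma~\ref{lem:unif}(ii) and (iii), this gives
\begin{equation}\label{eq:diff}
  \frac12\sum_i\big((N\partial_iW)^2-N\partial_i^2W\big)\le\frac N2\int_0^1\Big(Q^2-\frac{QQ'}{P'}\Big)+C\Big(N\lambda\epsilon+\frac1\epsilon\Big).
\end{equation}

\emph{The branching term.} Let $\Delta_i:=\Xi_1-\Xi_i$, so that $0\le\Delta_i\le1-\Xi_i$ and $\sum_i\Delta_i\le N(1-G)$. Passing from $x$ to $x^{(i)}$ replaces $G$ by $G-\Delta_i/N$. Hence, by \eqref{eq:W},
\[
  J_i\ge\int_{y_0}^\infty Q(G-\Delta_i/N)\,\Delta_i\ge0 .
\]
On $[y_0,\infty)$ we have $\Delta_i/N\le\min(G/2,1-G)$, so Lemma~\ref{lem:unif}(i) yields
\[
  \frac{Q(G-\Delta_i/N)}{Q(G)}\ge\exp\Big(-\frac{C\Delta_i}{NG(1-G)}\Big)\ge\max\Big(c,\,1-\frac{C\Delta_i}{N\epsilon(1-G)}\Big),
\]
with $c\le1$. Therefore $J_i\ge\max(cK_i,K_i-e_i)$, where
\[
  K_i:=\int_{y_0}^\infty Q(G)\Delta_i=\int R\eta_i-\int R\eta_1,\qquad
  e_i:=\frac C{N\epsilon}\int_{y_0}^\infty\frac{Q(G)\Delta_i^2}{1-G}.
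\]
It follows that $e^{-J_i}\le e^{-K_i}+e_ie^{-cK_i}$. As $G\le\Xi_1$, Lemma~\ref{lem:unif}(iii) gives
\[
  k:=\int R\eta_1\le\int Q(\Xi_1)(1-\Xi_1)=\epsilon\int_0^1\frac{Q(r)}r\,\dd r\le C\lambda\epsilon .
\]
By Jensen's inequality, we conclude that
\begin{equation}\label{eq:beta}
  e^{-J_i}\le\beta_i:=e^k\int e^{-R}\eta_i+e_ie^{-cK_i}.
\end{equation}

We now bound the sum of the last terms. The function $R$ is non-decreasing and $4$-Lipschitz, so $R(y)\le K_i+C+4(y-x_i)_+$. Since $\Delta_i(y)\le e^{-(y-x_i)_+/\epsilon}$ and $\epsilon\le1/4$, we get $\Delta_ie^{-cK_i}\le Ce^{-cR}$. Hence
\begin{equation}\label{eq:err}
  \sum_ie_ie^{-cK_i}\le\frac C{N\epsilon}\int_{y_0}^\infty R'e^{-cR}\,\frac{\sum_i\Delta_i}{1-G}\le\frac C\epsilon .
\end{equation}
Finally, $\int e^{-R}f\le e^{P_*(\epsilon)}\int_0^1e^{-P}$ and $P_*(\epsilon)\le C\lambda\epsilon$, so that
\begin{equation}\label{eq:jump}
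  \sum_i\beta_i\le N\int_0^1e^{-P}+C\Big(N\lambda\epsilon+\frac1\epsilon\Big).
\end{equation}
Adding \eqref{eq:diff} and \eqref{eq:jump}, and using \eqref{eq:value}, we obtain \eqref{eq:gen} with
\[
  D(x):=\big(\cJ(P_*)-\cJ(P)\big)+\frac1N\sum_{i=1}^N\big(\beta_i-e^{-J_i}\big).
\]
All the terms in parentheses are non-negative, by Lemma~\ref{lem:var} and \eqref{eq:beta}.

\emph{The case of near equality.} Suppose that $N\to\infty$, so that $\epsilon\to0$, and that $D(x)\to0$. By Lemma~\ref{lem:var}, $P\to P_*$ locally uniformly. For each $r\in(0,1)$, we then have $R(G^{-1}(r))\to P_*(r)$ and
\[
  G^{-1}(r)-G^{-1}(\tfrac12)=\int_{1/2}^r\frac{\dd P}Q\longrightarrow\int_{1/2}^r\frac{\dd P_*}Q=H^{-1}(r)-H^{-1}(\tfrac12).
\]
Translate $x$ so that $G^{-1}(\frac12)=H^{-1}(\frac12)$. Then $f\to\rho$ and $e^{-R}f\to U\rho$ weakly. As $\eta$ concentrates at the origin, it follows that
\[
  \frac1N\sum_i\delta_{x_i}\to\rho,\qquad\frac1N\sum_i\Big(\int e^{-R}\eta_i\Big)\delta_{x_i}\to U\rho .
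\]
The first convergence shows that $x$ and $\hat x$ differ by a vanishing translation. In the second one, \eqref{eq:err} allows us to replace the weights by $\beta_i$. We can then replace them by $e^{-J_i}$, because $D(x)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The upper bound in \eqref{eq:rate} is in Lemma~\ref{lem:lower}. If $N\lambda<C_0$, then $N\theta$ is bounded by Lemma~\ref{lem:unif}(iii), and the lower bound is negative for $C$ large enough. Otherwise, we use the supermartingale \eqref{eq:mart} with $\psi_i=0$. By \eqref{eq:WM} and \eqref{eq:gen}, we obtain for all $t>0$
\begin{equation}\label{eq:upper}
  \P(M^N_t\le vt)\le e^{N\lambda vt}\,\E\big[e^{-N(W(X(t))-W(X(0)))}\big]\le e^{-(N\theta-C\sqrt{N\lambda})t}.
\end{equation}
As $\lambda\le C\theta\log^4(2/\theta)$, this proves \eqref{eq:rate}. The last statement follows from \eqref{eq:upper} and Lemma~\ref{lem:lower}.
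\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
We may assume that $|\psi|\le1$ and $\delta\le1$, and prove the result with $3\delta$ in place of $\delta$. Let $m:=\int_0^\infty\psi U\rho$ and
\[
  \Upsilon(x):=d\Big(\frac1N\sum_i\delta_{\hat x_i},\rho\Big)+\Big|\frac1N\sum_ie^{-J_i(x)}\psi(\hat x_i)-m\Big|\le3 .
\]
By \eqref{eq:stab}, there exists $h\in(0,\delta]$ such that, for $N$ large, $D(x)\le3h$ implies $\Upsilon(x)\le\delta$. Then $h\Upsilon\le h\delta+D$ on $\R^N$. For $\sigma\in\{-1,1\}$, set
\[
  \Sigma_\sigma:=\frac1t\int_0^td(\mu_s,\rho)\,\dd s+\sigma\Big(\int\psi\,\dd\mathcal B_t-m\Big).
\]
We use \eqref{eq:mart} with $\psi_i(x)=\sigma h\psi(\hat x_i)$. Since $J_i\ge0$ and $e^{\psi_i}-1\le\psi_i+h^2$, the bound \eqref{eq:gen} gives
\begin{multline*}
  \cH W+\sum_ie^{-J_i}(e^{\psi_i}-1)+Nh\,d\Big(\frac1N\sum_i\delta_{\hat x_i},\rho\Big)-\sigma Nhm\\
  \le\cH W+N(h\Upsilon+h^2)\le-N(\theta+\lambda v-2h\delta)+C\sqrt N .
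\end{multline*}
With \eqref{eq:WM}, we deduce that
\[
  \E\big[e^{hNt\Sigma_\sigma};M^N_t\le vt\big]\le e^{-(N\theta-2Nh\delta-C\sqrt N)t}.
\]
By Markov's inequality and Theorem~\ref{thm:rate}, $\P(\Sigma_\sigma>3\delta\mid M^N_t\le vt)\le e^{-(h\delta+o(1))Nt}$. It remains to sum over the two values of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
The bounds \eqref{eq:small} are part of Lemma~\ref{lem:unif}. At the right endpoint of the range of velocities, $\sqrt2\pi/\omega=\log N-9\log\log N+o(1)$. By \eqref{eq:small} and monotonicity, $N\theta(v)\ge c(\log N)^5$ on the whole range. The relative error in \eqref{eq:rate} is therefore at most $C(\log N)^{-1/2}$.
\end{proof}

\section{The case \texorpdfstring{$v\le v_2$}{v smaller than v2}: proof of Theorem~\ref{thm:far}}\label{sec:far}

When the drift is very strong, only the particles close to the leftmost one can afford to branch. Keeping a positive fraction of the population there has an entropic cost, which exceeds the gain by a Hardy inequality.

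\begin{proof}[Proof of Theorem~\ref{thm:far}]
By Lemmas~\ref{lem:lower} and~\ref{lem:ode}, $I_N(v)\le N\theta(v)\le N(1+v^2/2)$. It is enough to prove the lower bound on $I_N$, as the value of $\theta(v)$ then follows by letting $N\to\infty$.

In this proof, $\lambda:=-v\ge150$, $\epsilon:=10^{-2}$ and $\delta:=N^{-1/2}$. With $\eta$ as in \eqref{eq:kernel}, $\eta_i=\eta(\cdot-x_i)$ and $f=\frac1N\sum_i\eta_i$, we set
\[
  W(x):=\frac\lambda N\sum_{i=1}^Nx_i-\frac12\int h(f),\qquad\text{where }h(r):=\int_0^r\log(1+s/\delta)\,\dd s .
\]
Let $S:=f'/(f+\delta)$ and $\mathcal I:=\int f'^2/(f+\delta)$. Integrating by parts, we find
\[
  N\partial_iW=\lambda-\frac12\int S\eta_i,\qquad
  \sum_iN\partial_i^2W=\frac N2\mathcal I-\frac1{2N}\sum_i\int\frac{\eta_i'^2}{f+\delta}\ge\frac N2\mathcal I-\frac C\delta .
\]
As $\int Sf=0$, Jensen's inequality gives $\sum_i(N\partial_iW)^2\le N(\lambda^2+\mathcal I/4)$. Moreover $|S|\le1/\epsilon$, so $N\partial_iW\ge1/\epsilon$ at every configuration. If $x_1$ is the smallest coordinate, we thus have $J_i\ge s_i:=(x_i-x_1)/\epsilon$. Consequently,
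\begin{equation}\label{eq:far}
  \cH W\le N\Big(\frac{\lambda^2}2-1-\frac{\mathcal I}8\Big)+\sum_ie^{-s_i}+\frac C\delta .
\end{equation}

Let $\chi(y):=(\epsilon+|y-x_1+10\epsilon|)^{-1}$. Since $f'^2/(f+\delta)\ge2\chi f'-\chi^2(f+\delta)$,
\[
  \mathcal I\ge\frac1N\sum_i\int(-2\chi'-\chi^2)\eta_i-C\delta .
\]
The function $-2\chi'-\chi^2$ equals $\chi^2$ to the right of $x_1-10\epsilon$, and is at least $-3\epsilon^{-2}$ to its left. The density $\eta_i$ gives mass at least $1/5$ to $[x_i-\epsilon,x_i]$, and mass at most $e^{-10-s_i}$ to $(-\infty,x_1-10\epsilon]$. Hence
\[
  \int(-2\chi'-\chi^2)\eta_i\ge\frac1{\epsilon^2}\Big(\frac1{5(11+s_i)^2}-3e^{-10-s_i}\Big)\ge\frac{e^{-s_i}}{\epsilon^2}\Big(\frac1{605}-3e^{-10}\Big)\ge8e^{-s_i}.
\]
So \eqref{eq:far} yields $\cH W\le N(\lambda^2/2-1)+C\sqrt N$. As $W(X(t))\le\lambda M^N_t$, the supermartingale \eqref{eq:mart} with $\psi_i=0$ gives
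\[
  \P(M^N_t\le vt)\le e^{-NW(X(0))}\exp\Big(-N\Big(1+\frac{v^2}2\Big)t+C\sqrt N\,t\Big).\qedhere
\]
\end{proof}

\section{The discrete-time case: proof of Theorem~\ref{thm:brw}}\label{sec:brw}

We first compare the maximum with the front $b_n$ driven by a time-dependent cut-off. This step does not use log-concavity.

\begin{lemma}\label{lem:dual}
Let $S_1,S_2,\dots$ be independent exponential variables of mean $1/N$. For all $s\in(0,\infty)^n$ and $y\in\R$,
\[
  \P\big(M^N_n\le b_n(s)\big)\ge e^{-N(s_1+\dots+s_n)},\qquad
  \P(M^N_n\le y)\le\P\big(b_n(S_1,\dots,S_n)\le y\big).
\]
\end{lemma}

\begin{proof}
Let $0\le a_1\le\dots\le a_{2N}\le1$ and $\Pi(s):=\prod_{j=1}^{2N}\min(1,e^sa_j)$. We claim that
\begin{equation}\label{eq:select}
  e^{-Ns}\Pi(s)\le a_1\cdots a_N\le\E[\Pi(S_1)]\qquad\text{for all }s>0 .
\end{equation}
The first bound is clear. For the second one, we may assume that $a_1>0$. On the event $\{S_1\ge-\log a_N\}$, which has probability $a_N^N$, we have $\Pi(S_1)\ge a_N^{-N}a_1\cdots a_N$.

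Let $\mathcal Y_k$ be the family of the positions of the $2N$ children of generation $k$, before selection, and let $w:\R\to[0,1]$ be non-decreasing. Given $\mathcal Y_k$, the mean of $\prod_{z\in\mathcal Y_{k+1}}w(y-z)$ is the product of the $N$ smallest of the numbers $(\varphi*w)^2(y-z)$, $z\in\mathcal Y_k$. By \eqref{eq:select},
\[
  e^{-Ns}\prod_{z\in\mathcal Y_k}T_sw(y-z)\le\E\Big[\prod_{z\in\mathcal Y_{k+1}}w(y-z)\,\Big|\,\mathcal Y_k\Big]\le\int_0^\infty Ne^{-Ns'}\prod_{z\in\mathcal Y_k}T_{s'}w(y-z)\,\dd s' .
\]
We apply this $n-1$ times, starting from $k=n-1$ and $w=\mathbbm 1_{[0,\infty)}$, and then average over $\mathcal Y_1$. Writing $A(s):=(\varphi*T_{s_{n-1}}\cdots T_{s_1}\mathbbm 1_{[0,\infty)})^2(y)$, we obtain
\[
  e^{-N(s_1+\dots+s_{n-1})}A(s)^N\le\P(M^N_n\le y)\le\E[A(S)^N]=\P\big(e^{S_n}A(S)\ge1\big).
\]
This proves both claims, since $b_n(s)\le y$ if and only if $e^{s_n}A(s)\ge1$.
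\end{proof}

The operators $T_s$ are monotone and commute with translations. Hence $b_n$ is non-increasing in each variable, and
\begin{equation}\label{eq:subadd}
  b_{n+m}(s,s')\le b_n(s)+b_m(s').
\end{equation}
So $V$ is well defined, with values in $[-\infty,\infty)$, and non-increasing. We now show that a constant cut-off is optimal.

\begin{lemma}\label{lem:const}
If $\varphi$ is log-concave, then $V$ is convex, and $b_n(s)\ge nV(\bar s)$ for all $s\in(0,\infty)^n$, where $\bar s:=(s_1+\dots+s_n)/n$.
\end{lemma}

\begin{proof}
By induction, $T_{s_n}\cdots T_{s_1}\mathbbm 1_{[0,\infty)}(y)$ is a log-concave function of $(y,s)$. Indeed, convolution with $\varphi$ preserves this property by Pr\'ekopa's theorem \cite{Pre73}, which states that the marginals of a log-concave function are log-concave. So do squaring, multiplying by $e^{s_n}$ and taking the minimum with $1$. The set where this function equals $1$ is then convex. It is the epigraph of $b_n$, so $b_n$ and $V$ are convex.

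Extend $s$ to a sequence of period $n$, and let $s^j:=(s_{j+1},\dots,s_{j+kn})$ for $0\le j<n$. By \eqref{eq:subadd}, $b_{kn}(s^j)\le(k-1)b_n(s)+K$, where $K$ does not depend on $k$. The average of the vectors $s^j$ is $(\bar s,\dots,\bar s)$. By convexity, $b_{kn}(\bar s,\dots,\bar s)\le(k-1)b_n(s)+K$. We divide by $k$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brw}]
We have $V(\theta)\le b_1(\theta)$, which tends to $\inf\operatorname{supp}\varphi$ as $\theta\to\infty$. Thus $\vartheta(v)<\infty$. If $V(\theta)<v$, Lemma~\ref{lem:dual} gives $\P(M^N_n\le vn)\ge e^{-N\theta n}$ for $n$ large, which proves the first bound.

As $V$ is convex and eventually smaller than $v$, the inequality $V(\theta)\le v$ implies $\theta\ge\vartheta(v)$. By Lemmas~\ref{lem:dual} and~\ref{lem:const},
\[
  \P(M^N_n\le vn)\le\P\big(V(\bar S)\le v\big)\le\P\big(S_1+\dots+S_n\ge n\vartheta(v)\big).
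\]
The second bound is now Chernoff's inequality for exponential variables.
\end{proof}

\appendix

\section{Proofs of the lemmas on the differential equation}\label{app}

\subsection{Proof of Lemma~\ref{lem:ode}}\label{app:ode}

For $\theta>0$ we have $U''(0)=-2\theta$, so $U$ starts by decreasing. The set $\cA$ consists of the $(v,\theta)$ for which $U$ then vanishes before $U'$. Let $\cA'$ be the set of those for which $U'$ vanishes before $U$. In both cases the zero is simple, because an equilibrium cannot be reached at a finite distance. Hence $\cA$ and $\cA'$ are disjoint open sets.

\emph{Monotonicity.} As long as $U>0>U'$, consider $y=U'^2/4$ as a function of $U$. It solves
\begin{equation}\label{eq:phase}
  -\frac{\dd y}{\dd U}=2v\sqrt y+U(U-1+\theta),\qquad y(1)=0 .
\end{equation}
Let $(v,\theta)\in\cA$, $\tilde v\ge v$ and $\tilde\theta>\theta$. The corresponding solution $\tilde y$ exceeds $y$ just below $U=1$, and \eqref{eq:phase} forbids a first contact in $(0,1)$. So $(\tilde v,\tilde\theta)\in\cA$, and the function $\theta$ is non-increasing.

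\emph{Bounds.} For $v=0$, the solution of \eqref{eq:phase} is $y=\frac12(\theta-\frac13)(1-U^2)+\frac13U^2(1-U)$. Thus $\theta(0)=1/3$ and $U_0(x)=\cosh^{-2}(x/\sqrt3)$. As $\cA$ is open, $v_1<0$. For $v<0$, Lemma~\ref{lem:lower} gives $\theta(v)\ge I_1(v)=v^2/2$, so $v_1\ge-\sqrt2$.

If $\theta>1+v^2/2$, then \eqref{eq:ricc} gives $q'\ge(q+v)^2+2\theta-2-v^2$. So $q$ is positive and blows up, which means that $(v,\theta)\in\cA$. Hence $\theta(v)\le1+v^2/2$.

Let $v\in(0,\sqrt2)$ and $\omega=\sqrt{2-v^2}$. As $\theta\to0$, the function $(1-U)/\theta$ converges in $\mathcal C^1$ on compact sets to the solution of $\frac12k''-vk'+k=1$ with $k(0)=k'(0)=0$. Since $k'(x)=2e^{vx}\sin(\omega x)/\omega$ changes sign, $(v,\theta)\in\cA'$ for all small $\theta$. Hence $\theta(v)>0$.

\emph{The critical solution.} Let $v\in(v_1,\sqrt2)$ and $\theta=\theta(v)\in(0,1)$. The pair $(v,\theta)$ lies neither in $\cA$ nor in $\cA'$. So $U>0>U'$ on $(0,\infty)$, and $(U,U')$ converges to one of the equilibria $(1-\theta,0)$ and $(0,0)$. We exclude the first one. If $v\ge0$, then \eqref{eq:phase} shows that $U'^2$ increases while $U$ goes from $1$ to $1-\theta$. If $v<0$, this equilibrium is a hyperbolic sink. If it attracted $(U,U')$, the solutions for all nearby values of $\theta$ would stay positive, which contradicts the definition of $\theta(v)$.

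Thus $(U,U')$ converges to the saddle point $(0,0)$ along its stable manifold, and $U'/U$ tends to the negative root $-q_\infty$ of $\frac12r^2-vr+\theta-1$. Finally, $0<q_\infty\le\sqrt2+2$.\qed

\subsection{Proof of Lemma~\ref{lem:unif}}\label{app:unif}

\emph{The normalization.} We have $Z=\int_0^\infty E\,\dd p$, and \eqref{eq:Eq} at $x=0$ reads $\theta=\int_0^\infty e^{-p}E\,\dd p$. By \eqref{eq:Edot} and Lemma~\ref{lem:a}, $\dot E/E\le-2+(1-e^{-p})^{-1/2}$, whatever the sign of $v$. As $(1-e^{-p})^{-1/2}-1$ is integrable, we get $\int_p^\infty E\le CE(p)$. Multiplying by $e^{-p}$ and integrating gives $0\le Z-\theta\le C\theta$. Hence $Z\asymp\theta$.

\emph{Log-concavity.} Let $g:=-e^{-vx}U'$, so that $q=e^{vx}g/U$ and $\rho=e^{-vx}Ug/Z$. Differentiating \eqref{eq:ode}, we obtain
\begin{equation}\label{eq:g}
  g''=Yg,\qquad Y:=v^2+2-2\theta-4U,\qquad g(0)=0,\quad g'(0)=2\theta .
\end{equation}
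The function $gg''-g'^2$ has derivative $Y'g^2\ge0$ and tends to $0$ at infinity. So it is non-positive, and $g$ is log-concave. As $q$ is increasing, $U$ is log-concave, and therefore so is $\rho$. It follows that $\rho\circ H^{-1}$, whose derivative is $(\rho'/\rho)\circ H^{-1}$, is concave.

\emph{Proof of (i), (ii) and the first half of (iii).} Since $|Y|\le4$, equation \eqref{eq:g} gives $g\asymp\theta x$ and $|g'|\le C\theta$ on $(0,\frac12]$. On this interval $U\ge e^{-2}$, so
\[
  q\asymp\theta x,\qquad q'\le\frac{2\theta}E\le C\theta,\qquad\rho\asymp x,\qquad H\asymp x^2 .
\]
Let $r_0>0$ be a lower bound for $H(\frac12)$ which does not depend on $v$. These estimates and \eqref{eq:QP} prove (ii). They also give $Q(r)\asymp\theta\sqrt r$ for $r\le r_0$, hence $\lambda\ge c\theta$ and $\int_0^1r^{-1}Q(r)\,\dd r\le C\theta+\lambda/r_0\le C\lambda$.

By log-concavity of $g$, we have $q'/q=g'/g+q+v\le C(1+1/x)$ on $(0,\infty)$. By concavity of $\rho\circ H^{-1}$, and since $\rho(\frac12)\ge c$, we have $\rho\ge cH(1-H)$. Considering separately $x\le\frac12$ and $x>\frac12$, we get $H(1-H)q'\le Cq\rho$, which is (i).

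\emph{The upper bound on $\lambda$.} For $v\le1$ it is trivial, as $\theta\ge\theta(1)>0$. From now on $v\in[1,\sqrt2)$, and we note that $Y=4(1-U)-\omega^2-2\theta$. Define $x_1>0$ by $\theta x_1^2e^{vx_1}=1/64$, so that $x_1\le C\log(2/\theta)$. We claim that
\begin{equation}\label{eq:boot}
  g(x)\le4\theta x\quad\text{and}\quad1-U(x)\le4\theta xe^{vx}\qquad\text{for }x\le x_1 .
\end{equation}
Indeed, suppose that the first bound holds on $[0,x]$, with $x\le x_1$. Then so does the second one. Hence $g''(y)\le64\theta^2y^2e^{vy}$ and $g'(y)\le3\theta$ for $y\le x$, and the claim follows by continuity. Using $g\le4e^{-vx}$ beyond $x_1$, we conclude that
\[
  \lambda=\frac1Z\int_0^\infty g^2\le\frac C\theta\big(\theta^2x_1^3+e^{-2vx_1}\big)\le C\theta(x_1^3+x_1^4)\le C\theta\log^4(2/\theta).
\]

\emph{Proof of \eqref{eq:small}.} Let $\ell:=\pi/\omega+1$. As $g>0$ on $(0,\ell]$, Sturm's comparison theorem shows that $Y$ exceeds $-\pi^2/\ell^2$ somewhere in $[0,\ell]$. Therefore $4(1-U(\ell))\ge\omega^2-\pi^2/\ell^2\ge c\omega^3$. If $\ell\le x_1$, then \eqref{eq:boot} gives $\theta\ell e^{v\ell}\ge c\omega^3$. Otherwise $\theta\ell^2e^{v\ell}\ge1/64$. In both cases $\theta\ge c\omega^4e^{-\sqrt2\pi/\omega}$.

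For the upper bound, let $\tilde\omega:=\sqrt{\omega^2+2\theta}$. Since $g''+\tilde\omega^2g\ge0$, we have $g(x)\ge2\theta\sin(\tilde\omega x)/\tilde\omega$ on $[0,\pi/\tilde\omega]$. Hence
\[
  1=\int_0^\infty e^{vx}g(x)\,\dd x\ge\frac{\theta(1+e^{\pi v/\tilde\omega})}{1+\theta},\qquad\text{that is,}\quad\theta\le e^{-\pi v/\tilde\omega}.
\]
In particular $\theta\le e^{-\pi/\tilde\omega}\le\tilde\omega^2/4$, so $\tilde\omega^2\le2\omega^2$, and then $\theta\le C\omega^3$. It follows that $v/\tilde\omega\ge\sqrt2/\omega-C$, which completes the proof.\qed

\end{document}
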